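# A Short Hardness Proof for Directed Disjoint Paths with Congestion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer, and Schröder [SODA '26] proved that the directed disjoint paths problem with congestion $c$ is NP-complete for every constant $c\ge 1$ and $k\ge 3c-1$ terminal pairs. We give a short, self-contained proof of this theorem. Our switch gadget has $2c+9$ vertices instead of $6c+17$, and its analysis is a single sequence of forced moves. The argument includes the case $c=1$, which is the theorem of Fortune, Hopcroft, and Wyllie [TCS '80].

## 1 Introduction

Given a digraph with $k$ terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, we ask for a directed path from each $s_i$ to its $t_i$ such that no vertex lies on more than $c$ of the paths. The number $c$ is the *congestion*, and $c=1$ is the usual Disjoint Paths problem.

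In undirected graphs, Disjoint Paths is solvable in polynomial time for each fixed $k$ [10]. In digraphs, Fortune, Hopcroft, and Wyllie [5] showed that two pairs already make it NP-complete. Congestion two restores tractability for fixed $k$ in highly connected digraphs [4, 2, 3], and Giannopoulou et al. [7] conjectured that it does so in all digraphs. Bentert et al. [1] showed that, unless P = NP, no constant congestion suffices.

**Theorem 1.1** (Bentert et al. [1]). *For all constants $c\ge1$ and $k\ge 3c-1$, the problem $k$-Disjoint Directed Paths with Congestion $c$ is NP-complete.*

We give a simpler proof of this theorem, assuming only the NP-hardness of 3-SAT [9]. The paper [1] also contains a polynomial-time algorithm for $c=2$ and $k=3$. That is a separate result, which we do not treat.

**Proof overview.** As in [5] and [1], we build a chain of *switches*, each of which blocks one of two arcs in a digraph encoding the formula. There are $2c-1$ blue paths running through the chain in one direction and $c$ red paths running in the other. We trace the blue paths from their sources and the red paths from their sinks, so that both colours meet the switches in the same order.

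The way a switch makes its choice is taken from [1]. The blue paths are distributed over two lanes of $c$ vertices each. One lane is then full, and the other has one spare unit of capacity at each vertex. All red paths must therefore cross the second lane.

The difficulty is to prevent paths from escaping. In [1], each switch is analysed in isolation. One of its entrances receives only $c-1$ blue paths and so has room for a red one. Four further rows of $c$ vertices serve to close this entrance and to separate one red path from the others.

Our observation is that the lanes can do both jobs. Red paths can reach the last vertex of a lane only through a common exit $m$. Since they need every vertex of the lighter lane, one of them passes through $m$, and together with the $c-1$ blue paths of that lane it fills $m$. We use $m$ itself as an entrance of the next switch. Each switch thus closes the entrances of its successor, and the four rows are no longer needed. Our lanes, our gates, and $m$ correspond to the vertices $w_j,w'_j$, the vertices $g,g'$, and the vertex $y$ in the switch of [1].

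**Open problems.** The questions raised in [1] remain: we do not know whether $3c-1$ can be lowered, and in particular whether the case $c=2$, $k=4$ is hard.

## 2 Preliminaries

**Graph Theory.** Paths are directed and repeat no vertex. We write $[n]=\{1,\dots,n\}$, and $\bar\sigma=1-\sigma$ for $\sigma\in\{0,1\}$. We study the following problem.

> **$k$-Disjoint Directed Paths with Congestion $c$**
>
> **Input:** A digraph $G$ and pairs of vertices $(s_1,t_1),\dots,(s_k,t_k)$.
>
> **Question:** Are there paths $P_1,\dots,P_k$, with $P_i$ leading from $s_i$ to $t_i$, such that every vertex lies on at most $c$ of them?

We allow terminals to coincide. Attaching a new source and a new sink to each pair by single arcs gives an equivalent instance with distinct terminals.

**Forbidden pairs.** A *paired digraph* is a digraph $D$ with two vertices $s\neq t$ and arcs $e_i^\sigma=(x_i^\sigma,y_i^\sigma)$ for $i\in[n]$ and $\sigma\in\{0,1\}$, where $n\geq 1$, such that

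- the $4n$ ends of these arcs are distinct and differ from $s$ and $t$, and
- $e_i^\sigma$ is the only arc leaving $x_i^\sigma$ and the only arc entering $y_i^\sigma$.

Thus an $(s,t)$-path that contains an end of $e_i^\sigma$ uses this arc. An $(s,t)$-path is *safe* if for each $i$ it uses at most one of $e_i^0$ and $e_i^1$.

The hardness of avoiding forbidden pairs goes back to Gabow, Maheshwari, and Osterweil [6]. We prove the version we need with the variable and clause gadgets of [5].

**Lemma 2.1.** *From a 3-CNF formula with $n\geq 1$ literal occurrences, one can compute in polynomial time a paired digraph of size $O(n)$ that has a safe path if and only if the formula is satisfiable.*

*Proof.* Number the occurrences $1,\dots,n$. Let $D$ be a series of blocks, one for each variable of the formula and one for each clause, leading from $s$ to $t$. Each block consists of internally disjoint paths from its first vertex to its last, which is the first vertex of the next block.

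The block of a variable has one path for each truth value. This path passes through the arcs $e_i^0$ of all occurrences $i$ that the value makes false, and is a single arc if there are none. The block of a clause has one path for each occurrence $i$ in the clause, and this path passes through $e_i^1$. Extra arcs join the $e_i^\sigma$ to each other and to the ends of the block, so that the $e_i^\sigma$ have private ends.

An $(s,t)$-path amounts to choosing an assignment and one occurrence in each clause. It is safe exactly when no chosen occurrence is false. ∎

## 3 NP-Hardness

Fix $c\ge1$ and a paired digraph $D$. We extend $D$ to a digraph $G$ by adding vertices $a_0,b_0,m_0$ and switches $S_1,\dots,S_n$.

**The switch.** The switch $S_i$ has vertices $a_i,b_i,m_i$, two *gates* $g^0,g^1$, and two *lanes* $w_1^\sigma,\dots,w_c^\sigma$ for $\sigma\in\{0,1\}$. All these vertices are new, except that $a_n=t$. Within $S_i$, we write $x^\sigma,y^\sigma$ for the vertices $x_i^\sigma,y_i^\sigma$ of $D$. The arcs of $S_i$ are those of the following paths, for $\sigma\in\{0,1\}$:

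$$
\begin{aligned}
F^\sigma&=(b_{i-1},\,w_1^\sigma,\dots,w_c^\sigma,\,g^\sigma,\,x^\sigma,\,b_i),\\
H^\sigma&=(m_{i-1},\,w_1^{\bar\sigma},\dots,w_c^{\bar\sigma},\,m_i),\\
R_j^\sigma&=(a_i,\,y^\sigma,\,g^{\bar\sigma},\,w_j^{\bar\sigma},\,a_{i-1})\qquad (1\le j<c),\\
R_c^\sigma&=(a_i,\,y^\sigma,\,g^{\bar\sigma},\,w_c^{\bar\sigma},\,m_i,\,a_{i-1}).
\end{aligned}
$$

There are $3c-1$ terminal pairs: $c$ copies of $(b_0,b_n)$, $c-1$ copies of $(m_0,m_n)$, and $c$ copies of $(s,a_0)$. Paths for the first two kinds of pairs are *blue*, and paths for the third are *red*.

The following table lists the complete neighbourhoods in $G$ that the analysis uses.

| Vertex | Out-neighbours | Vertex | In-neighbours |
|---|---|---|---|
| $b_{i-1}$ | $w_1^0,\ w_1^1$ | $a_{i-1}$ | $m_i$, and $w_j^0,w_j^1$ for all $j<c$ |
| $m_{i-1}$ | $w_1^0,\ w_1^1$, and $a_{i-2}$ if $i\ge2$ | $m_i$ | $w_c^0,\ w_c^1$ |
| $w_j^\sigma$, $j<c$ | $w_{j+1}^\sigma,\ a_{i-1}$ | $w_1^\sigma$ | $g^\sigma,\ b_{i-1},\ m_{i-1}$ |
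| $w_c^\sigma$ | $g^\sigma,\ m_i$ | $w_j^\sigma$, $j>1$ | $g^\sigma,\ w_{j-1}^\sigma$ |
| $g^\sigma$ | $x^\sigma$, and all of lane $\sigma$ | $g^\sigma$ | $w_c^\sigma,\ y^{\bar\sigma}$ |
| $x^\sigma$ | $y^\sigma,\ b_i$ | $y^\sigma$ | $x^\sigma,\ a_i$ |

**Tracing a solution.** Given a solution with congestion $c$, put a token on the source of each blue path and on the sink of each red path. A blue token moves forwards along its path, and a red token moves backwards along its path. We may move the tokens in any order. A token can always move unless it has reached the other end of its path, which is $b_n$, $m_n$, or $s$.

Call a vertex *closed* once $c$ tokens have been on it. We also regard $m_0$ as closed from the start. Then

$$\text{no token moves onto a closed vertex.}\tag{$*$}$$

Indeed, no token visits a vertex twice, and at most $c$ tokens visit any vertex. The vertex $m_0$ has no in-neighbour, so it lies only on paths that start there, and their tokens are blue.

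**Lemma 3.1.** *For every solution and every $i\in\{0,\dots,n\}$, the tokens can be moved so that*

1. *$c$ blue tokens are on $b_i$, the other $c-1$ blue tokens are on $m_i$, and all red tokens are on $a_i$,*
2. *$a_h,b_h,m_h$ are closed for all $0\le h\le i$, and*
3. *both gates of $S_h$ and one of $x_h^0,x_h^1$ are closed for all $h\in[i]$.*

*Proof.* The initial position satisfies the claim for $i=0$. Let $i\ge1$ and start from the position for $i-1$. Every move below is forced by $(*)$ and the table.

*Step 1.* Since all $a_h$ with $h<i$ are closed, each blue token enters a lane of $S_i$ and follows it to its last vertex. There are $2c-1$ blue tokens, and a lane takes at most $c$. So some lane $\sigma$ takes $c$ of them, and lane $\bar\sigma$ takes $c-1$. Lane $\sigma$ is now closed, and each vertex of lane $\bar\sigma$ can take only one more token.

*Step 2.* Each red token moves from $a_{i-1}$ to a lane vertex: either directly to a vertex of index $j<c$, or through $m_i$ to a vertex of index $c$. By Step 1, the $c$ red tokens land on the $c$ different vertices of lane $\bar\sigma$. This lane is now closed too, and the token on $w_c^{\bar\sigma}$ has been on $m_i$.

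*Step 3.* The lanes, $b_{i-1}$, and $m_{i-1}$ are closed. Hence all red tokens move to $g^{\bar\sigma}$ and close it.

*Step 4.* The $c-1$ blue tokens on $w_c^{\bar\sigma}$ must now move to $m_i$. Together with the red token from Step 2, they close $m_i$. The $c$ blue tokens on $w_c^\sigma$ therefore move to $g^\sigma$ and, as lane $\sigma$ is closed, on to $x^\sigma$. They close both vertices.

*Step 5.* As $w_c^{\bar\sigma}$ is closed, the red tokens move from $g^{\bar\sigma}$ to $y^\sigma$ and close it. Now both ends of the arc $(x^\sigma,y^\sigma)$ are closed. So the blue tokens on $x^\sigma$ move to $b_i$, and the red tokens move to $a_i$. This closes $b_i$ and $a_i$ and gives the position for $i$. ∎

*Proof of Theorem 1.1.* The problem is in NP, since the paths form a certificate. For hardness it suffices to treat $k=3c-1$, as each further pair can be placed on an isolated arc. The digraph $G$ is computable in polynomial time. By Lemma 2.1, it remains to show that our instance has a solution if and only if $D$ has a safe path.

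Suppose that $P$ is a safe path. For each $i$, choose $\sigma=\sigma_i$ such that $P$ avoids $e_i^\sigma$, and hence both of its ends. In $S_i$, take $c$ copies of $F^\sigma$, $c-1$ copies of $H^\sigma$, and the paths $R_1^\sigma,\dots,R_c^\sigma$. These meet $P$ at most in $t=a_n$.

Concatenating the paths of type $F$ gives $c$ paths from $b_0$ to $b_n$, and concatenating those of type $H$ gives $c-1$ paths from $m_0$ to $m_n$. The $j$-th red path is $P$ followed by the chosen paths $R_j^{\sigma_i}$ for $i=n,\dots,1$. In $S_i$, the vertex $m_i$ and each vertex of lane $\bar\sigma_i$ lie on $c-1$ blue paths and one red path. Every other vertex of $G$ is used for at most one of the three kinds of terminal pairs, and so lies on at most $c$ paths. Hence we have a solution.

Conversely, suppose that there is a solution. Apply Lemma 3.1 with $i=n$, and then move one red token from $a_n=t$ until it reaches $s$. An arc of $G$ that has its head in $D$ but is not an arc of $D$ has a gate or some $a_i$ as its tail. All these tails are closed, so by $(*)$ the token uses only arcs of $D$. It also avoids one of $x_i^0,x_i^1$ for every $i$. Its route, read from $s$ to $t$, is therefore a safe path. ∎

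The digraph $G$ has $O(cn)$ vertices and arcs, and $n$ is at most three times the number of clauses. Under the Exponential Time Hypothesis (ETH), 3-SAT has no algorithm whose running time is subexponential in the number of clauses [8]. So the proof also recovers the lower bound of [1].

**Corollary 3.2.** *Let $c\ge1$ and $k\ge3c-1$ be constants. Unless the ETH fails, no algorithm solves $k$-Disjoint Directed Paths with Congestion $c$ in time $2^{o(|V(G)|+|E(G)|)}$.*
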